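# All colimits of fpqc-algebraic stacks exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäppi proved that quasi-compact fpqc-algebraic stacks with affine diagonal and the resolution property form a complete and cocomplete 2-category. We remove all three hypotheses. The 2-category of all fpqc-algebraic stacks is complete and cocomplete, and every small stack has a universal morphism to it. The same holds for stacks presented by arbitrary flat Hopf algebroids, for fpqc-algebraic spaces, and for higher stacks. In the quasi-compact quasi-separated cases the opposite category is locally $\aleph_1$-presentable, and $\aleph_1$ is optimal.

## 1. Introduction

### Previous results

An *Adams stack* is an fpqc stack that has a faithfully flat affine atlas, affine diagonal and the resolution property. Schäppi [S2, Theorem 1.1.1] proved that Adams stacks over any commutative ring have all bicategorical limits and colimits. He deduced that every small stack has a universal morphism to an Adams stack. To my knowledge this is still the best general existence theorem for colimits of stacks with atlases. It is the one used, for example, in Lang's appendix to [VW].

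Other results concern special diagrams. Ferrand pushouts of algebraic stacks are constructed in [AHHR]. Particular colimits are identified by Tannaka duality in [B, BH, S3]. Landi [La] constructs a universal morphism to Deligne–Mumford stacks with affine diagonal, for a quasi-separated locally Noetherian stack with an adequate moduli space.

As Schäppi points out, each of his three hypotheses excludes some Artin stacks. His method recovers a stack from its vector bundles, so it depends on the resolution property. We use a different method, which needs none of the three.

### Statement of results

Fix a commutative ring $R$, and let $\mathrm{Aff}$ be the fpqc site of affine $R$-schemes. A *stack* is a sheaf of spaces ($\infty$-groupoids) on $\mathrm{Aff}$. The 1-truncated stacks are the usual stacks in groupoids, and for them limits and colimits have their bicategorical meaning. A family of morphisms is *covering* if it is jointly an epimorphism for the fpqc topology. A stack is *small* if it lies in the closure of $\mathrm{Aff}$ under small colimits.

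The following is the definition of [TV, §1.3.3], applied to flat morphisms and the fpqc topology.

**Definition.** Put $\mathcal L_{-1}=\mathrm{Aff}$, and regard an affine scheme as its own atlas. A morphism $X\to Y$ is *$n$-representable* if $X\times_YT\in\mathcal L_n$ for every affine $T\to Y$. It is *flat* if, in addition, each $X\times_YT$ has an atlas whose members are flat over $T$. For $n\ge0$, a stack $X$ lies in $\mathcal L_n$ if

1. $T\times_XT'\in\mathcal L_{n-1}$ for all affine $T,T'$ over $X$, and
2. $X$ has an *atlas*: a small covering family of flat morphisms $U_j\to X$ with $U_j$ affine.

Define $\mathcal G_n\subseteq\mathcal L_n$ by the same recursion, requiring an atlas with one member at every stage. A stack is *fpqc-algebraic* if it lies in some $\mathcal L_n$. The superscript $\le m$ denotes the full subcategory of $m$-truncated objects.

**Theorem A.** *Let $n,m\ge0$, and let $\mathcal C$ be $\mathcal L_n^{\le m}$ or $\mathcal G_n^{\le m}$.*

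1. *$\mathcal C$ is closed under small limits of stacks.*
2. *Every small stack $S$ has a morphism $S\to LS$, with $LS\in\mathcal C$, such that $\mathrm{Map}(LS,Y)\to\mathrm{Map}(S,Y)$ is an equivalence for all $Y\in\mathcal C$.*
3. *$\mathcal C$ has all small colimits. They are obtained by applying $L$ to the colimit in stacks.*

The third diagonal of a stack in groupoids is an equivalence, so every fpqc-algebraic stack in groupoids lies in $\mathcal L_2$. Theorem A therefore covers the following categories.

| $\mathcal C$ | Objects | Hypotheses of [S2] removed |
|---|---|---|
| $\mathcal G_0$ | stacks of flat Hopf algebroids | resolution property |
| $\mathcal G_2^{\le1}$ | quasi-compact quasi-separated fpqc-algebraic stacks | resolution property, affine diagonal |
| $\mathcal L_0$ | fpqc-algebraic stacks with affine diagonal | resolution property, quasi-compactness |
| $\mathcal L_2^{\le1}$ | all fpqc-algebraic stacks in groupoids | all three |

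It also covers fpqc-algebraic spaces ($m=0$) and higher stacks. The last category in the table contains all schemes and the fpqc stackification of every Artin stack.

By part (3), a colimit of stacks that already lies in $\mathcal C$ is left unchanged. Thus disjoint unions, Zariski gluings and quotients by flat affine groupoids have their usual meaning in $\mathcal L_2^{\le1}$. Each of these can fail for Adams stacks. Examples are an infinite disjoint union of points, the plane with doubled origin, and any flat affine groupoid whose quotient lacks the resolution property. We do not claim that colimits of Artin stacks are Artin stacks.

**Theorem B.** *Let $n,m\ge0$. The opposite of $\mathcal G_n^{\le m}$ is locally $\aleph_1$-presentable. If $R\neq0$, it is not locally finitely presentable.*

In §6 we also recover Schäppi's theorem by the same method.

### Method

Part (1) of Theorem A is elementary. The main task is to verify the solution set condition of the adjoint functor theorem. We separate a presentation of a stack into a combinatorial *pattern* and a diagram of rings *realizing* it. One Löwenheim–Skolem argument bounds the size of the pattern. A second writes the realization as a limit of realizations of bounded size.

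The difficulty is that, without quasi-compactness and quasi-separatedness, a point of an inverse limit may involve infinitely many charts. We therefore replace the inverse limit by a *bounded limit*. Proposition 4.3, the key step, shows that the bounded limit recovers the stack.

## 2. Preliminaries

We fix two Grothendieck universes. Rings and index categories are small, that is, in the first universe. Stacks take values in the second. The letter $\mathcal E$ stands for either $\mathcal L$ or $\mathcal G$.

### Standard facts

Objects of $\mathcal L_n$ are $(n+1)$-truncated. We use the following formal properties from [TV, §§1.3.3–1.3.4]. Their inductive proofs preserve finiteness of atlases, so they apply to $\mathcal G$ as well.

* **(F1)** $\mathcal E_n$ contains $\mathcal E_{n-1}$ and is closed under finite limits. If $Y\in\mathcal E_n$ and all base changes of $X\to Y$ to affine schemes lie in $\mathcal E_n$, then $X\in\mathcal E_n$.
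* **(F2)** Flatness is independent of $n$ and is stable under composition and base change. It can be checked after base change to a covering family of the target, or after composition with a flat covering family of the source.
* **(F3)** Let $(U_j\to X)$ be a small covering family with affine members, having one member if $\mathcal E=\mathcal G$. If every $U_i\times_XU_j$ lies in $\mathcal E_{n-1}$ and is flat over $U_i$, then $X\in\mathcal E_n$ and the family is an atlas.

We also use three general facts.

* **(F4)** Let $X\to X'$ be a morphism, and let $(U_j\to X)$ cover both $X$ and $X'$. If all maps $U_i\times_XU_j\to U_i\times_{X'}U_j$ are equivalences, then $X\simeq X'$. Indeed, both are the colimit of the same Čech nerve.
* **(F5)** The totalization $\mathrm{Tot}$ of a cosimplicial object with $m$-truncated terms equals $\mathrm{Tot}_{m+1}$, which is a finite limit. It therefore commutes with sheafification and with filtered colimits of spaces.
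* **(F6)** A locally small complete $\infty$-category with a small weakly initial set has an initial object [NRS, Proposition 2.3.2]. A set is *weakly initial* if every object receives a morphism from one of its members.

Call an atlas of $X$ *saturated* if every affine $T\to X$ lifts to a single member after a single faithfully flat affine base change $T'\to T$. One-member atlases are saturated. Any atlas becomes saturated on adding the finite disjoint unions of its members.

### Löwenheim–Skolem for rings

Let $\kappa\ge|R|$ be a small infinite cardinal. A *$\kappa$-model* is an elementary submodel $M\prec(\mathbf V_\theta,\in)$ of cardinality $\kappa$ that contains $R$ and its elements. Here $\theta$ is a limit ordinal so large that $\mathbf V_\theta$ contains all data under discussion. Any $\kappa$ elements of $\mathbf V_\theta$ lie in a $\kappa$-model.

We use elementarity in the following form. If finitely many elements satisfying a condition with parameters in $M$ exist, then such elements exist in $M$.

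**Lemma 2.1.** *Let $A$ be a diagram of $R$-algebras indexed by a category with at most $\kappa$ morphisms. Then $A$ is a $\kappa^+$-directed union of subdiagrams $A_\alpha$ of algebras of cardinality at most $\kappa$, such that the flat maps, finite fpqc covers, pushout squares and initial algebras occurring in $A$ remain such in each $A_\alpha$.*

*Proof.* Take the subdiagrams $d\mapsto A(d)\cap M$, where $M$ runs over the $\kappa$-models containing $A$ and all objects and morphisms of the index category. They form a small $\kappa^+$-directed poset with union $A$. Each property passes to them by elementarity:

* A map $B\to C$ is flat if and only if, for every relation $\sum b_ic_i=0$, there are $b_{ij}\in B$ and $c'_j\in C$ with $c_i=\sum_j b_{ij}c'_j$ and $\sum_ib_ib_{ij}=0$.
* A finite family of flat maps $B\to C_r$ is a cover if and only if every finite subset of $B$ that generates the unit ideal in each $C_r$ generates it in $B$.
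* A map $C\otimes_BC'\to D$ is bijective if and only if every element of $D$ is a finite sum $\sum c_ic'_i$, and every vanishing such sum is a consequence of finitely many bilinearity relations.

Initial algebras are unchanged because $R\subseteq M$. ∎

### Small stacks

The next argument goes back to Waterhouse [W].

**Lemma 2.2.** *Every small stack is the left Kan extension of a presheaf of small spaces on a small full subcategory of $\mathrm{Aff}$. Mapping spaces between small stacks are essentially small. Every fpqc-algebraic stack is small.*

*Proof.* Let $\mathrm{Aff}_\kappa$ be a skeleton of the site of spectra of algebras of cardinality at most $\kappa$. Let $\Sigma$ be a sheaf of small spaces on it, and let $\widehat\Sigma$ be its left Kan extension to a presheaf on $\mathrm{Aff}$. Then $\widehat\Sigma$ has essentially small values and preserves $\kappa^+$-filtered colimits of algebras.

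By Lemma 2.1, every finite fpqc cover is a $\kappa^+$-filtered colimit, on rings, of covers in $\mathrm{Aff}_\kappa$. Such colimits of spaces commute with countable limits, so $\widehat\Sigma$ is a sheaf.

Thus $\Sigma\mapsto\widehat\Sigma$ is a fully faithful functor to stacks, and $\mathrm{Map}(\widehat\Sigma,Y)\simeq\mathrm{Map}(\Sigma,Y|_{\mathrm{Aff}_\kappa})$. In particular it preserves small colimits. Its image increases with $\kappa$, and every affine scheme lies in the image for some $\kappa$. The first two assertions follow.

An object of $\mathcal L_n$ is the colimit of the Čech nerve of an atlas. The terms of this nerve are small coproducts of objects of $\mathcal L_{n-1}$, so the last assertion follows by induction. ∎

## 3. Limits

An arbitrary tensor product of flat, respectively faithfully flat, algebras over a ring is again flat, respectively faithfully flat. Indeed, it is the filtered colimit of the finite tensor products. Hence products of flat or faithfully flat morphisms of affine schemes retain that property.

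**Proposition 3.1.**

1. *$\mathcal E_n$ is closed under small limits. If $(U_{a,j})_j$ is a saturated atlas of $X_a\in\mathcal E_n$ for each $a$, then the products $\prod_aU_{a,j(a)}$, for all choices of $j(a)$, form an atlas of $\prod_aX_a$.*
2. *Flat morphisms whose base changes to affine schemes lie in $\mathcal E_n$ are closed under small products.*

*Proof.* We use induction on $n$. The affine case follows from the remark above.

By (F1), it suffices in (1) to treat a product $X=\prod X_a$. For affine $T,T'$ over $X$, the stack $T\times_XT'$ is the fibre product of all the $T\times_{X_a}T'$ over $T\times T'$. It lies in $\mathcal E_{n-1}$ by induction. The maps $\prod U_{a,j(a)}\to X$ are flat by (2) for $n-1$.

Given an affine $T\to X$, choose for each $a$ a faithfully flat affine $T_a\to T$ over which $T\to X_a$ lifts to some $U_{a,j(a)}$. The fibre product of all the $T_a$ over $T$ is faithfully flat over $T$ and maps to $\prod U_{a,j(a)}$. This proves (1).

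For (2), base change reduces us to the fibre product over an affine $T$ of stacks $X_a\in\mathcal E_n$ that are flat over $T$. By (1), it lies in $\mathcal E_n$ and has an atlas consisting of fibre products over $T$ of flat affine $T$-schemes. These are flat over $T$. ∎

Limits of $m$-truncated objects are $m$-truncated, so this proves Theorem A(1).

**Lemma 3.2.** *A limit of flat morphisms between objects of $\mathcal L_n$, indexed by a directed poset, is flat.*

*Proof.* We begin with a construction that will be used again in §6. Let $(X_\alpha)$ be an inverse system in $\mathcal E_n$, with $n\ge0$ and limit $X$. Fix a saturated atlas of each $X_\beta$ and choose a member $V_\beta$ of it. Put
$$
W_\alpha=X_\alpha\times_{\prod_{\beta\le\alpha}X_\beta}\prod_{\beta\le\alpha}V_\beta,
\qquad
W=\lim_\alpha W_\alpha=X\times_{\prod_\beta X_\beta}\prod_\beta V_\beta .
\tag{3.1}
$$
The stack $W_\alpha$ is the fibre product over $V_\alpha$ of the stacks $V_\alpha\times_{X_\beta}V_\beta$ for $\beta<\alpha$. Hence $W_\alpha\in\mathcal E_{n-1}$. By Proposition 3.1, $W_\alpha\to X_\alpha$ is flat, and the maps $W\to X$ form a flat covering family as the choice of $(V_\beta)$ varies.

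To prove the lemma, we may assume after base change that all targets equal one affine scheme $T$. The case $n=-1$ is clear. For $n\ge0$, each $W_\alpha\to T$ is flat, so each $W\to T$ is flat by induction. Then $X\to T$ is flat by (F2). ∎

Call a morphism of fpqc-algebraic stacks *weakly étale* if it and all its iterated diagonals are flat. By (F2), this property is stable under base change and local on the target. It is stable under composition, by induction on the number of diagonals, because $\Delta_{gf}$ is the composite of $\Delta_f$ and a base change of $\Delta_g$.

**Lemma 3.3.**

1. *If $g$ is weakly étale and $gf$ is flat, then $f$ is flat.*
2. *A small limit of weakly étale morphisms between objects of $\mathcal L_n$ is weakly étale.*

*Proof.* (1) Factor $f$ through its graph. It is then the composite of a base change of $\Delta_g$ and a base change of $gf$.

(2) It suffices to treat products and fibre products. Products commute with diagonals, so Proposition 3.1(2) applies to them. Given compatible weakly étale maps $X'\to X$, $Y'\to Y$ and $Z'\to Z$, consider
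$$X'\times_{Z'}Y'\to X'\times_ZY'\to X\times_ZY'\to X\times_ZY .$$
These are base changes of $\Delta_{Z'/Z}$, of $X'\to X$ and of $Y'\to Y$, respectively. ∎

## 4. Patterns and bounded limits

A *pattern* is a small ordinary category $\mathcal K$ with finite limits, together with two sets of morphisms, called *flat morphisms* and *covers*. A *realization* is a functor $F:\mathcal K\to\mathrm{Aff}$ that preserves finite limits, sends flat morphisms to flat morphisms, and sends covers to faithfully flat morphisms. Objectwise products of realizations are realizations.

For a functor $p:\mathcal K\to\mathrm{Set}$ and a presheaf of spaces $Z$ on $\mathcal K$, put
$$p\otimes Z=\operatorname*{colim}_{(K,\;x\in p(K))}Z(K).$$
This is functorial in $p$ and $Z$. For a functor $F:\mathcal K\to\mathrm{Aff}$, define
$$(F_\sharp Z)(T)=\mathrm{Hom}(T,F(-))\otimes Z,$$
and let $F_!Z$ be the sheafification of $F_\sharp Z$. Thus $F_!$ is the colimit-preserving extension of $F$, and it sends the representable presheaf $h_U$ to $FU$.

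If $F$ is a realization, the colimit defining $F_\sharp Z(T)$ is filtered. So $F_!$ preserves finite limits and $m$-truncated objects.

**Definition.** A *$(-1)$-charting* of $Z$ is an equivalence $h_U\to Z$, called its chart. For $n\ge0$, an *$n$-charting* consists of the following data.

* A small family of *charts* $h_{U_j}\to Z$, such that every point of every $Z(K)$ lifts up to homotopy to some chart after restriction along some cover $K'\to K$.
* An $(n-1)$-charting of each $Z_{ij}=h_{U_i}\times_Zh_{U_j}$, such that for each of its charts $h_V\to Z_{ij}$ the induced morphism $V\to U_i$ is flat.

A charting is *simple* if every family occurring in it has one member.

**Lemma 4.1.** *If $Z$ has an $n$-charting and $F$ is a realization, then $F_!Z\in\mathcal L_n$, with atlas $(FU_j)$. If the charting is simple, then $F_!Z\in\mathcal G_n$.*

*Proof.* We use induction on $n$, the case $n=-1$ being clear. A $T$-point of $F_!Z$ is locally given by a map $T\to FK$ and a point of $Z(K)$. It lifts to some $FU_j$ over $T\times_{FK}FK'$, for a suitable cover $K'\to K$. So the $FU_j$ cover $F_!Z$.

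We have $FU_i\times_{F_!Z}FU_j=F_!Z_{ij}$. By induction this lies in $\mathcal L_{n-1}$, or in $\mathcal G_{n-1}$ in the simple case, and it has an atlas that is flat over $FU_i$. Now apply (F3). ∎

**Lemma 4.2.** *Let $H=\prod_aF_a$ be a product of realizations, and let $Z$ have an $n$-charting. The canonical map*
$$c_Z:H_!Z\longrightarrow\Pi Z:=\prod_a(F_a)_!Z$$
*is weakly étale. It is an equivalence if the charting is simple.*

*Proof.* Both sides preserve finite limits in $Z$, and they agree on representables. We use induction on $n$.

The maps $HU_j=\prod_aF_aU_j\to\Pi Z$ are flat by Proposition 3.1. The $HU_j$ form an atlas of $H_!Z$, so $c_Z$ is flat.

The target of the diagonal of $c_Z$ is covered by the stacks $HU_i\times_{\Pi Z}HU_j=\Pi Z_{ij}$. The base change of the diagonal to $\Pi Z_{ij}$ is $c_{Z_{ij}}$, which is weakly étale by induction. Hence $c_Z$ is weakly étale.

For a simple charting, the single map $HU\to\Pi Z$ is covering by Proposition 3.1. Induction and (F4) then show that $c_Z$ is an equivalence. ∎

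Let $\alpha\mapsto F_\alpha$ be a contravariant functor from a small category $I$ to realizations. Its Bousfield–Kan cosimplicial replacement is the cosimplicial realization
$$H^k=\prod_{\alpha_0\to\cdots\to\alpha_k}F_{\alpha_0}.$$
For $\phi:[k]\to[l]$, the $(\alpha_0,\dots,\alpha_l)$-component of $H^k\to H^l$ is the projection to the factor $(\alpha_{\phi(0)},\dots,\alpha_{\phi(k)})$, followed by $F_{\alpha_{\phi(0)}}\to F_{\alpha_0}$. Define the *bounded limit*
$$\Psi_IZ=\mathrm{Tot}(H^\bullet_!Z).$$
A functor $I'\to I$ induces a map $\Psi_IZ\to\Psi_{I'}Z$. By the Bousfield–Kan formula for limits, the maps $c_Z$ give a map
$$
\Psi_IZ\longrightarrow
\mathrm{Tot}\Bigl(\prod_{\alpha_0\to\cdots\to\alpha_\bullet}(F_{\alpha_0})_!Z\Bigr)
=\lim_\alpha(F_\alpha)_!Z .
\tag{4.1}
$$

**Proposition 4.3.** *Suppose that $I$ is a directed poset and that the realization $F$ is the objectwise limit of the $F_\alpha$. Let $Z$ be an $m$-truncated presheaf with an $n$-charting. Then $F_!Z\to\Psi_IZ$ is an equivalence.*

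*Proof.* Write $\Psi=\Psi_I$. This functor preserves finite limits, and $\Psi h_U=FU$. This settles the case $n=-1$. For $n\ge0$, induction gives
$$FU_i\times_{F_!Z}FU_j=F_!Z_{ij}\simeq\Psi Z_{ij}=FU_i\times_{\Psi Z}FU_j .$$
By (F4), it suffices to show that the $FU_j$ cover $\Psi Z$. Note that $\Psi Z\in\mathcal L_n$, by Lemma 4.1 and Proposition 3.1.

*Step 1: each $FU_j\to\Psi Z$ is flat.* Its composite with (4.1) is the limit of the flat maps $F_\alpha U_j\to(F_\alpha)_!Z$, so it is flat by Lemma 3.2. The map (4.1) is weakly étale by Lemmas 4.2 and 3.3(2). Now apply Lemma 3.3(1).

*Step 2: points lift after a surjective base change.* Let $z:T=\operatorname{Spec}B\to\Psi Z$ be a point. By (F5), $\Psi Z$ is the sheafification of $\mathrm{Tot}(H^\bullet_\sharp Z)$. Our goal is local on $T$, so we may assume that $z$ comes from $\mathrm{Tot}(H^\bullet_\sharp Z(T))$. Form the reduced power
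$$B'=\operatorname*{colim}_{\beta\in I}\ \prod_{\gamma\ge\beta}B,\qquad T'=\operatorname{Spec}B'.$$
Each diagonal map $B\to\prod_{\gamma\ge\beta}B$ has a ring retraction. Hence, for every residue field $k$ of $B$, the ring $B'\otimes_Bk$ is a filtered colimit of nonzero rings. So $T'\to T$ is surjective. We claim that $z|_{T'}$ lifts to $F_!Z$.

Put $H^{-1}=F$. For $k\ge-1$, define functors $\mathcal K\to\mathrm{Set}$ by
$$p^k=\mathrm{Hom}(T,H^k(-)),\qquad q^k=\mathrm{Hom}(T',H^k(-)),\qquad D^k=p^{k+1}.$$
These form coaugmented cosimplicial objects. The structure on $D^\bullet$ comes from adjoining a largest element to each ordinal. Thus $D^\bullet$ is the décalage of $p^\bullet$, which is split. The last coface maps give a morphism $d:p^\bullet\to D^\bullet$.

Write $F_\alpha K=\operatorname{Spec}A_\alpha(K)$. For $k\ge0$, an element of $p^k(K)$ is a family of algebra maps $x_{\alpha_0\dots\alpha_k}:A_{\alpha_0}(K)\to B$. Define $s:D^k\to q^k$ by
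$$(sx)_{\alpha_0\dots\alpha_k}(a)=\bigl[\bigl(x_{\alpha_0\dots\alpha_k\gamma}(a)\bigr)_{\gamma\ge\alpha_k}\bigr]\in B'.$$
For $k=-1$, represent $a\in\operatorname{colim}_\beta A_\beta(K)$ at some stage $\beta$, and put $(sx)(a)=[(x_\gamma(a))_{\gamma\ge\beta}]$. This does not depend on the representative.

The maps $s$ are natural in $K$. They commute with the cosimplicial operators and the coaugmentations, because the operators of $D^\bullet$ leave the last index $\gamma$ in place. Moreover, $sd:p^\bullet\to q^\bullet$ is restriction along $T'\to T$, because $(dx)_{\alpha_0\dots\alpha_k\gamma}=x_{\alpha_0\dots\alpha_k}$.

Restriction from $T$ to $T'$ is therefore the composite
$$\mathrm{Tot}(p^\bullet\otimes Z)\xrightarrow{\ d\ }\mathrm{Tot}(D^\bullet\otimes Z)\xrightarrow{\ s\ }\mathrm{Tot}(q^\bullet\otimes Z).$$
Since $D^\bullet$ is split, the coaugmentation identifies the middle term with $D^{-1}\otimes Z$. Since $s$ respects the coaugmentations, the second arrow factors through $q^{-1}\otimes Z=F_\sharp Z(T')$. This proves the claim.

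*Step 3: points lift after a flat cover.* By Step 2, $T'$ has a finite fpqc cover $(T'_r)$ such that each $T'_r\to T$ factors through a member $V_r$ of an atlas of some $FU_{j(r)}\times_{\Psi Z}T$. The maps $V_r\to T$ are flat by Step 1. They are jointly surjective because $T'\to T$ is surjective. So they form an fpqc cover of $T$, and $z|_{V_r}$ lifts to $FU_{j(r)}$. ∎

Step 2 is a nonabelian version of the classical use of algebraic compactness to prove the vanishing of higher derived limits; compare [J].

## 5. Proof of Theorem A

Let $\mathcal C=\mathcal E_n^{\le m}$ and let $S$ be a small stack. By Lemma 2.2, we can write $S=\iota_!\Sigma$, where $\iota:\mathcal A\to\mathrm{Aff}$ is the inclusion of a small full subcategory and $\Sigma$ is a presheaf of small spaces on $\mathcal A$.

Presheaves of spaces are modelled by simplicial presheaves with the projective model structure [Lu, Proposition 5.1.1.1]. So we may take $\Sigma$ to be a small cofibrant simplicial presheaf. Choose a small infinite cardinal $\kappa\ge|R|$ that bounds the number of morphisms of $\mathcal A$ and of simplices of $\Sigma$.

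A *type* consists of:

* a pattern $\mathcal K$ with at most $\kappa$ morphisms, and a functor $e:\mathcal A\to\mathcal K$;
* a presheaf $Z$ of $m$-truncated Kan complexes on $\mathcal K$, with at most $\kappa$ simplices, that admits an $n$-charting (a simple one if $\mathcal E=\mathcal G$);
* a map of simplicial presheaves $\Sigma\to Z\circ e$.

Up to isomorphism, the types form a small set.

A *marked realization* of a type is a realization $F$ of $\mathcal K$ with a natural transformation $\iota\to Fe$. Marked realizations have small products. The composite
$$S=\iota_!\Sigma\to(Fe)_!\Sigma\to F_!Z$$
makes $F\mapsto F_!Z$ a functor from marked realizations to $\mathcal C_{S/}$, the category of objects of $\mathcal C$ under $S$.

**Proposition 5.1.** *For every $f:S\to Y$ with $Y\in\mathcal C$, there are a type, a marked realization $F$ of it, and a morphism $F_!Z\to Y$ under $S$. If $\mathcal E=\mathcal G$, this morphism can be taken to be an equivalence.*

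*Proof.* Represent $Y$ by a presheaf of Kan complexes on $\mathrm{Aff}$, and $f$ by a strict map $\Sigma\to Y|_{\mathcal A}$. Regard $\mathrm{Aff}$ as a large pattern, with its flat and faithfully flat morphisms.

Choose a saturated atlas $(U_j)$ of $Y$, given by vertices of the $Y(U_j)$. Then choose saturated atlases of the homotopy fibre products
$$Y_{ij}=h_{U_i}\times_YY^{\Delta^1}\times_Yh_{U_j},$$
and continue in this way. At the last stage, choose objectwise weak equivalences from representable presheaves. This gives an $n$-charting of $Y$ on $\mathrm{Aff}$. If $\mathcal E=\mathcal G$, we choose it simple.

Let $M$ be a $\kappa$-model containing $\mathrm{Aff}$, $Y$, $f$, this charting, all objects and morphisms of $\mathcal A$, and all simplices of $\Sigma$. Let $\mathcal K\subseteq\mathrm{Aff}$ consist of the objects and morphisms that lie in $M$, with the induced flat morphisms and covers. By elementarity, a finite diagram in $\mathcal K$ has a limit cone in $M$, and the map to it induced by any cone in $M$ lies in $M$. So $\mathcal K$ is a pattern containing $\mathcal A$, and the inclusion $F:\mathcal K\to\mathrm{Aff}$ is a realization.

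For a simplicial presheaf $X\in M$ on $\mathrm{Aff}$, let $X^M$ be the presheaf on $\mathcal K$ consisting of the simplices that lie in $M$. Elementarity gives the following.

1. The operation $X\mapsto X^M$ preserves representables, fibre products and path objects. For path objects, note that a map from a finite simplicial set is determined by finitely many simplices.
2. It preserves the objectwise Kan condition, $m$-truncatedness of Kan complexes, and objectwise weak equivalences between presheaves of Kan complexes. Each of these is a lifting property, strict or up to homotopy, against inclusions of finite simplicial sets.
3. If $(h_{U_j}\to X)_{j\in J}$ is a family of charts belonging to $M$, then the charts with $j\in J\cap M$ satisfy the lifting condition for $X^M$. Indeed, a lift of a vertex of $X(K)$ consists of a cover $K'\to K$, an index $j$, a map $K'\to U_j$ and an edge of $X(K')$.

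By induction on $n$, the part of the charting that lies in $M$ is therefore an $n$-charting of $Z=Y^M$. It is simple if the original charting was.

The map $f$ takes values in $Z|_{\mathcal A}$. We have thus obtained a type, and $F$ is marked by the identity. The inclusion $Z\to Y\circ F$ is adjoint to the required morphism $F_!Z\to Y$ under $S$.

For a simple charting, the single chart covers both $F_!Z$ and $Y$. Induction on $n$ and (F4) then show that $F_!Z\to Y$ is an equivalence. ∎

**Proof of Theorem A.** Part (1) was proved in §3. By that part and Lemma 2.2, $\mathcal C_{S/}$ is complete and locally small. By (F6), part (2) follows once we find a small weakly initial set in $\mathcal C_{S/}$.

For a type $t$, consider the marked realizations all of whose rings have cardinality at most $\kappa$. They form an essentially small category. Let $I_t$ be the opposite of a skeleton of it, and put
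$$P_t=\Psi_{I_t}Z,$$
the bounded limit of the tautological diagram. Each $H^k$ is a marked realization. So $P_t$ is an object of $\mathcal C_{S/}$, by Lemma 4.1 and part (1). We claim that the $P_t$ form a weakly initial set.

Given $S\to Y$ with $Y\in\mathcal C$, choose $t$, $F$ and $F_!Z\to Y$ as in Proposition 5.1. By Lemma 2.1, $F=\lim_{\alpha\in I}F_\alpha$, where $I$ is a directed poset and the $F_\alpha$ are realizations with rings of cardinality at most $\kappa$. Mark $F_\alpha$ by the composite $\iota\to Fe\to F_\alpha e$. This defines a functor $I\to I_t$. Proposition 4.3 now gives morphisms under $S$:
$$P_t=\Psi_{I_t}Z\longrightarrow\Psi_IZ\xleftarrow{\ \simeq\ }F_!Z\longrightarrow Y .$$
This proves the claim, and with it part (2).

For (3), the colimit $S$ in stacks of a small diagram $(X_i)$ in $\mathcal C$ is small, by Lemma 2.2. For $Y\in\mathcal C$ we have
$$\mathrm{Map}(LS,Y)\simeq\mathrm{Map}(S,Y)\simeq\lim_i\mathrm{Map}(X_i,Y).$$
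So $LS$ is the colimit in $\mathcal C$. ∎

## 6. The quasi-compact quasi-separated case

In this section $\mathcal C=\mathcal G_n^{\le m}$. Let $Y\in\mathcal C$ and $\kappa=|R|+\aleph_0$. Apply Proposition 5.1 with $\mathcal A$ empty, and then Lemma 2.1 and Proposition 4.3. The charting is simple, so (4.1) is an equivalence by Lemma 4.2. We obtain
$$Y\simeq\lim_\alpha\,(F_\alpha)_!Z. \tag{6.1}$$
The index poset is $\kappa^+$-directed, and $\mathcal K$, $Z$ and the rings of each $F_\alpha$ have size at most $\kappa$. Up to equivalence, the stacks $(F_\alpha)_!Z$ range over a small set independent of $Y$.

### Proof of Theorem B

**Presentability.** The category $\mathcal C$ over $R$ is the slice over $\operatorname{Spec}R$ of the corresponding category over $\mathbb Z$. Undercategories of locally $\aleph_1$-presentable categories are locally $\aleph_1$-presentable. So we may assume $R=\mathbb Z$.

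The category $\mathcal C^{\mathrm{op}}$ is locally small and cocomplete. By (6.1), it suffices to show that each $Y'=(F_\alpha)_!Z$ is $\aleph_1$-compact in $\mathcal C^{\mathrm{op}}$.

The stack $Y'$ is a small colimit of spectra of countable rings. By the proof of Lemma 2.2, it preserves $\aleph_1$-filtered colimits of rings. We show by induction on $r$ that
$$\operatorname{colim}_\beta\mathrm{Map}(X_\beta,Y')\simeq\mathrm{Map}(\lim_\beta X_\beta,Y')$$
for every $\aleph_1$-directed inverse system in $\mathcal G_r$. The case $r=-1$ was just noted.

For $r\ge0$, put $X=\lim X_\beta$ and apply (3.1) with one-member atlases. The maps $W_\beta\to X_\beta$ and $W\to X$ are then covering. Let $W_\beta^\bullet$ and $W^\bullet$ be their Čech nerves. Their terms lie in $\mathcal G_{r-1}$ by (F1), and $W^\bullet=\lim W_\beta^\bullet$. By induction and (F5),
$$
\mathrm{Map}(X,Y')\simeq\mathrm{Tot}\,\operatorname{colim}_\beta\mathrm{Map}(W_\beta^\bullet,Y')
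\simeq\operatorname{colim}_\beta\mathrm{Map}(X_\beta,Y').
$$

**Optimality.** Let $R\ne0$. For a compact Hausdorff space $Q$, put $\underline Q(T)=C(|T|,Q)$, as in [BS]. This is an fpqc sheaf, since faithfully flat maps of affine schemes are topological quotient maps. The functor $Q\mapsto\underline Q$ preserves limits and finite disjoint unions.

By [BS, §2.4], every affine scheme has a faithfully flat affine cover $T$ whose connected components are local and for which $\pi_0T$ is extremally disconnected. For such $T$ we have $\underline Q(T)=C(\pi_0T,Q)$. Hence surjections of compact Hausdorff spaces give coverings.

For a profinite set $P$, we have $\underline P=\operatorname{Spec}C(P,R)$, and maps of profinite sets give flat maps. Every $Q$ is a quotient of a profinite set, so (F3) gives $\underline Q\in\mathcal G_0^{\le0}\subseteq\mathcal C$.

Suppose $Y$ is compact in $\mathcal C^{\mathrm{op}}$, and let $E$ be a finite complex. Then $\mathrm{Map}(-,Y^E)$ turns cofiltered limits in $\mathcal C$ into colimits. A point of $[0,1]$ is the intersection of its closed neighbourhoods. So any map $\underline{[0,1]}\to Y^E$ is constant near each point, meaning that it factors there through $\operatorname{Spec}R$. It is therefore constant on each piece of some finite subdivision.

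For $a\le b\le c$, the subobjects $\underline{[a,b]}$ and $\underline{[b,c]}$ cover $\underline{[a,c]}$ and meet in $\operatorname{Spec}R$. So $\underline{[a,c]}$ is their pushout over $\operatorname{Spec}R$, and the map is constant on all of $\underline{[0,1]}$.

Thus the map
$$Y(R)\to\mathrm{Map}(\underline{[0,1]},Y)$$
is surjective on homotopy classes of maps from finite complexes. It also has a retraction, so it is an equivalence. This property of $Y$ is stable under limits, but it fails for $Y=\underline{[0,1]}$, whose identity is not constant. Hence compact objects do not generate $\mathcal C^{\mathrm{op}}$. ∎

### Recovering Schäppi's theorem

By [S1, Theorem 1.3.1], a stack $X\in\mathcal G_0$ is Adams if and only if $u_*\mathcal O_U$ is a filtered colimit of vector bundles for some one-member atlas $u:U\to X$. Such sheaves are stable under pullback and tensor product. They are stable under filtered colimits because vector bundles are finitely presentable in $\mathrm{QCoh}(X)$.

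It follows that products of Adams stacks are Adams, using the atlas $\prod U_a$. It also follows that a stack affine over an Adams stack is Adams. Since $X\times_ZY\to X\times Y$ is affine for $Z\in\mathcal G_0$, Adams stacks are closed under limits.

Now let $Y$ be Adams, presented by a Hopf algebroid $(A,\Gamma)$. Write $\Gamma=\operatorname{colim}_{i\in J}P_i$, where $J$ is directed and the comodules $P_i$ are finitely generated projective over $A$. Using this atlas, the terms of (6.1) are presented by the Hopf algebroids $(A\cap M,\Gamma\cap M)$ for $\kappa$-models $M$. We may restrict to those $M$ that contain the colimit diagram. By elementarity,
$$\Gamma\cap M=\operatorname{colim}_{i\in J\cap M}(P_i\cap M)$$
is a presentation of the same kind. So $Y$ is a limit of Adams stacks presented by Hopf algebroids of cardinality at most $\kappa$.

For a small stack $S$, the limit of all such stacks under $S$ is therefore weakly initial among Adams stacks under $S$. By (F6), $S$ has a universal morphism to an Adams stack. Cocompleteness follows as in §5.

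## References

[AHHR] J. Alper, J. Hall, D. Halpern-Leistner, D. Rydh, *Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts*, Forum Math. Sigma (2024).

[B] B. Bhatt, *Algebraization and Tannaka duality*, arXiv:1404.7483.

[BH] B. Bhatt, D. Halpern-Leistner, *Tannaka duality revisited*, arXiv:1507.01925.

[BS] B. Bhatt, P. Scholze, *The pro-étale topology for schemes*, Astérisque 369 (2015).

[J] C. U. Jensen, *Les foncteurs dérivés de $\varprojlim$ et leurs applications en théorie des modules*, Lecture Notes in Math. 254 (1972).

[La] A. Landi, *Factorizations of moduli morphisms and universal maps to Deligne–Mumford stacks*, arXiv:2604.06320.

[Lu] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170 (2009).

[NRS] H. K. Nguyen, G. Raptis, C. Schrade, *Adjoint functor theorems for ∞-categories*, arXiv:1803.01664.

[S1] D. Schäppi, *A characterization of categories of coherent sheaves of certain algebraic stacks*, arXiv:1206.2764.

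[S2] D. Schäppi, *Constructing colimits by gluing vector bundles*, arXiv:1505.04596.

[S3] D. Schäppi, *Descent via Tannaka duality*, arXiv:1505.05681.

[TV] B. Toën, G. Vezzosi, *Homotopical algebraic geometry II: geometric stacks and applications*, Mem. Amer. Math. Soc. 193 (2008).

[VW] E. Viehmann, T. Wedhorn, *Moduli of truncated shtukas and displays*, with an appendix by C. Lang, arXiv:2506.01740.

[W] W. C. Waterhouse, *Basically bounded functors and flat sheaves*, Pacific J. Math. 57 (1975).
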